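\documentclass[letterpaper,11pt]{article}
\usepackage{latexsym,amssymb,amsmath,fullpage}

\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\sens}{\operatorname{sens}}
\newcommand{\initialize}{\operatorname{init}}
\newcommand{\decreasekey}{\operatorname{decreasekey}}
\newcommand{\splitseq}{\operatorname{split}}
\newcommand{\findmin}{\operatorname{findmin}}
\newcommand{\update}{\operatorname{update}}
\newcommand{\MST}{\mbox{\sc mst}}
\newcommand{\Komlos}{Koml\'{o}s}

\newenvironment{proof}{\noindent {\bf Proof:}}{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Split-Findmin and Sensitivity Analysis in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic, comparison-based {\em split-findmin} data structure that executes any online sequence of $m$ operations on $n$ elements in $O(n+m)$ time. This is optimal, and it improves Pettie's bound of $O(n+m\log\alpha(m,n))$, where $\alpha$ is the inverse-Ackermann function. Decreasekeys and findmins take constant time in the worst case. The main ingredient is a range-minimum structure in which lowering a key costs $O(1)$ amortized comparisons and querying an interval of length $s$ costs $s^{o(1)}$ comparisons.

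We obtain a direct linear time algorithm for the sensitivity of minimum spanning trees and shortest path trees, and linear time single-source shortest path computations in preprocessed real-weighted undirected graphs.
\end{abstract}

\section{Introduction}\label{sect:intro}

A {\em split-findmin} structure tracks the lightest element in every piece of a list while the list is cut into ever smaller pieces and the keys of its elements are lowered. Gabow~\cite{G85} introduced it for weighted matching, and it later became part of the hierarchy-based shortest path algorithms~\cite{Tho99,Hag00,PR05}. Pettie~\cite{Pet15} used it for the {\em sensitivity analysis} of a minimum spanning tree (MST), which asks how far each edge weight can move before the tree stops being minimum.

Gabow's structure handles $m$ operations on $n$ elements in $O((n+m)\alpha(m,n))$ time. Thorup~\cite{Tho99} achieved linear time when the keys are word-sized integers. For keys that can only be compared, Pettie~\cite{Pet15} achieved $O(n+m\log\alpha(m,n))$, and thereby improved Tarjan's $O(m\alpha(m,n))$ bound~\cite{Tar82} for sensitivity analysis. We know of no later improvement for split-findmin, with or without randomization.

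The offline picture has recently changed. Khanna, Putterman, and Song~\cite{KPS26} showed that an MST can be computed deterministically in linear time; see also Zadeh~\cite{Z26}. Pettie also reduced MST sensitivity to the MST problem, so their result makes sensitivity analysis linear too. This route needs the whole input in advance. Split-findmin operations arrive one at a time, and in the shortest path applications they depend on earlier answers. The distinction can be real: MST verification takes linear time offline~\cite{Kom85,DRT92} but has an inverse-Ackermann lower bound online~\cite{Pet06}.

In this paper we show that split-findmin has no such gap. Our main result, Theorem~\ref{thm:sf}, is a deterministic online structure running in $O(n+m)$ time, for all $m$ and $n$. It rests on an explicit algorithm that makes at most $7m+O(n)$ comparisons. As a consequence, the factor $\log\alpha(m,n)$ disappears from Pettie's sensitivity algorithm and from the undirected shortest path algorithm of Pettie and Ramachandran~\cite{PR05}. For sensitivity analysis this is a new algorithm for the bound already implied by~\cite{KPS26}. None of our proofs uses~\cite{KPS26}.

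\paragraph{Organization.}
Section~\ref{sect:problems} reviews the problems and the model. Section~\ref{sect:apps} defines split-findmin and derives the applications from Theorem~\ref{thm:sf}. Section~\ref{sect:sf} constructs the data structure.

\subsection{The Problems}\label{sect:problems}

\begin{description}
\item[Range Minima.]
Given an array of keys, we must report a lightest element of any specified interval. If the keys never change, linear preprocessing gives constant time queries~\cite{GBT84}, and split-findmin is easy. Berendsohn~\cite{Ber26} extends this fixed-key case from lists to trees. The difficulty in split-findmin comes from interleaving the queries with changes to the keys.

\item[MST/SSSP Sensitivity Analysis.]
Let $T$ be an MST of a connected graph with $n$ vertices, $m$ edges, and weights $w$. Say that a non-tree edge {\em covers} the tree edges on the path joining its endpoints. For a non-tree edge $e$, $\sens(e)$ is the largest weight of an edge covered by $e$. For a tree edge $e$, $\sens(e)$ is the smallest weight of an edge covering $e$, or $\infty$ if there is none. The task is to compute all these values. For non-tree edges this takes $O(m)$ time by \Komlos's algorithm~\cite{Kom85}, as implemented by Dixon, Rauch, and Tarjan~\cite{DRT92}. Tarjan~\cite{Tar82} reduced the analogous problem for single-source shortest path (SSSP) trees to this one in linear time.

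\item[Undirected Shortest Paths.]
Edge lengths are positive reals, which may be added and compared. Let $r$ be the ratio of the largest length to the smallest, and let $\MST(m,n)$ be the time needed to find an MST. Pettie and Ramachandran~\cite{PR05} preprocess a connected undirected graph in
\begin{equation}\label{eq:pre}
O\big(\MST(m,n)+\min\{n\log n,\; n\log\log r\}\big)
\end{equation}
time. Afterwards the distances from any source are found in $O(m)$ time plus the time for $O(m)$ split-findmin operations on $O(n)$ elements. For the all-pairs problem the resulting $\log\alpha$ factor was recently removed by other methods, which also apply to directed graphs~\cite{KK26,PRR26}.
\end{description}

\paragraph{Comparisons vs.~Running Time.}
Keys come from an arbitrary totally ordered set and can only be copied and compared, each in unit time. All other computation takes place on a RAM with $\Theta(\log n)$-bit words. Some use of the RAM is to be expected, since in La~Poutr\'e's pointer machine model even identifying the sequence that contains an element has an inverse-Ackermann lower bound~\cite{LaP96}. We first bound comparisons alone. We then convert that bound into running time by tabulation, as in~\cite{GT85,DRT92,Pet15}. Logarithms are to base 2.

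\section{Split-Findmin \& Its Applications}\label{sect:apps}

We identify the elements with the integers $0,\ldots,n-1$. Element $e$ has a key $\kappa(e)$, and the elements are partitioned into intervals called {\em sequences}. The operations are as follows.

\begin{description}
\item[$\initialize(n):$] Create the single sequence $[0,n)$, with all keys equal to $\infty$.
\item[$\splitseq(e):$] Replace the sequence $[l,r)$ containing $e$ by $[l,e)$ and $[e,r)$. We require $e>l$.
\item[$\findmin(e):$] Return an element of minimum key in the sequence containing $e$.
\item[$\decreasekey(e,z):$] If $z<\kappa(e)$, change $\kappa(e)$ to $z$.
\end{description}

There are fewer than $n$ splits, so in bounds for the data structure $m$ counts the decreasekeys and findmins. Other initial keys can be installed with $n$ decreasekeys.

\subsection{Sensitivity Analysis in Linear Time}

The following reduction is Pettie's~\cite{Pet15}; we include it for completeness. Root $T$ and take its vertices, in preorder, as the elements. Every subtree is then an interval. Visit the vertices $u$ in preorder and do the following.

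\begin{description}
\item[Step 1.] If $u$ is not the root, assign the key of $\findmin(u)$ as the $\sens$-value of the edge from $u$ to its parent.
\item[Step 2.] Call $\splitseq(v)$ for each child $v$ of $u$.
\item[Step 3.] For each non-tree edge $(x,y)$ whose least common ancestor is $u$, call $\decreasekey(x,w(x,y))$ and $\decreasekey(y,w(x,y))$.
\end{description}

\begin{theorem}\label{thm:sens}
A deterministic algorithm computes the sensitivity of a minimum spanning tree or a shortest path tree in $O(m)$ time.
\end{theorem}

\begin{proof}
By Section~\ref{sect:problems} it suffices to treat the tree edges of an MST.

{\em Correctness.} When $u$ is visited its sequence is exactly its subtree. This is clear for the root. Otherwise the subtree became a sequence in Step 2 at the parent of $u$, and only visits to its own vertices split it further. Now let $x$ be in the subtree of $u$. A non-tree edge $(x,y)$ has already been offered to $x$ if and only if its least common ancestor precedes $u$. This happens if and only if that ancestor is a proper ancestor of $u$, that is, $y$ is outside the subtree. So Step 1 minimizes over precisely the edges that cover the edge above $u$.

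{\em Running time.} The least common ancestors take $O(m)$ time~\cite{HT84}. There are $O(m)$ split-findmin operations, which take $O(m)$ time by Theorem~\ref{thm:sf}.
\end{proof}

\subsection{Shortest Paths in Linear Time per Source}

Substituting Theorem~\ref{thm:sf} into the result of~\cite{PR05} stated in Section~\ref{sect:problems} gives the following.

\begin{theorem}\label{thm:sssp}
A connected undirected graph with positive real edge lengths can be preprocessed in time~(\ref{eq:pre}) so that the distances from any source can be computed deterministically in $O(m)$ time.
\end{theorem}

Since $\MST(m,n)=O(m+n\log n)$~\cite{FT87}, any $k\ge1$ sources can be handled in $O(km+n\log n)$ time. This holds even if they are chosen adaptively.

\section{An Optimal Split-Findmin Structure}\label{sect:sf}

In the structures of Gabow and Pettie an element belongs to a chain of $O(\alpha)$ nested sets whose minima are known exactly. A decreasekey must learn how many of these minima it displaces, and Pettie's $\log\alpha$ is the cost of a binary search along the chain. We keep the nested sets but give up exactness. Each set may ignore a limited number of its children, and a decreasekey consults it only when that allowance is used up. If a new key beats the recorded minima of many consulted sets, then it is the true minimum of all but the last, and their allowances are restored. The accounting resembles that of cascading cuts in Fibonacci heaps~\cite{FT87}. The price is that queries must inspect the ignored children. We can afford this because long intervals are queried only rarely.

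Until Section~\ref{sect:ram} we count only comparisons between keys, and we assume that $n$ is a power of two. A {\em dyadic interval of rank $j$} is a subinterval of $[0,n)$ of the form $[i2^j,(i+1)2^j)$, with $i$ an integer. There are $n/2^j$ of them.

\subsection{Range Minima with Decreasing Keys}\label{sect:range}

Let $H=\floor{\sqrt{\log n}}$. For $0\le h\le H$, a {\em node of level $h$} is a dyadic interval of rank $h^2$. Its {\em children} are the nodes of level $h-1$ that it contains. Level 0 thus consists of the single elements. Every node is either {\em marked} or {\em unmarked}, and every node $v$ of positive level stores an element $\omega(v)\in v$, called its {\em witness}. We maintain two invariants for each node $v$ of level $h\ge1$.
\begin{enumerate}
\item[(i)] At most $h(h+1)$ children of $v$ are marked.
\item[(ii)] $\kappa(\omega(v))\le\kappa(f)$ for every element $f$ of an unmarked child of $v$.
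\end{enumerate}
Initially all keys are $\infty$, no node is marked, and the witnesses are arbitrary.

The operation $\update(e,z)$ lowers the key of $e$ to a value $z$ that is known to be less than $\kappa(e)$. Let $\{e\}=v_0\subset v_1\subset\cdots\subset v_H$ be the nodes containing $e$. Call a level $h\ge 1$ {\em critical} if, at the start of the operation, $v_{h-1}$ is unmarked and $v_h$ has exactly $h(h+1)$ marked children.

\begin{description}
\item[Step 1.] Go through the critical levels $h$ in increasing order, comparing $z$ with $\kappa(\omega(v_h))$. Stop at the first one with $z\ge\kappa(\omega(v_h))$ and call it $t$. If there is none, let $t=H+1$. Let $a$ be the highest critical level below $t$, or $0$ if there is none.
\item[Step 2.] For $1\le h\le a$, set $\omega(v_h)\leftarrow e$. For $1\le h<a$, unmark all children of $v_h$.
\item[Step 3.] For $a<h<t$, mark $v_{h-1}$.
\item[Step 4.] Set $\kappa(e)\leftarrow z$.
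\end{description}

\begin{lemma}\label{lem:inv}
An update preserves invariants (i) and (ii).
\end{lemma}

\begin{proof}
Let $\kappa$ and $\omega$ denote the keys and witnesses before the update. A node that does not contain $e$ keeps its keys, its witness, and the marks on its children. So consider $v_h$, for $1\le h\le H$.

Suppose $h\le a$. Level $a$ is critical and $z<\kappa(\omega(v_a))$. By (ii), $z$ is smaller than every old key in an unmarked child of $v_a$. Hence $e$ is a valid witness for $v_a$, whose marked children do not change. One of the unmarked children is $v_{a-1}$. Thus for $h<a$ the element $e$ becomes a minimum of all of $v_h$, and both invariants hold with no marked children.

Suppose $a<h<t$. Level $h$ is not critical, so either $v_{h-1}$ was already marked or there was room for one more mark. This gives (i). Afterwards $e$ lies in a marked child. The keys in unmarked children are unchanged and the key of the witness has not increased, which gives (ii).

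Suppose $h\ge t$. The witness of $v_h$ and the marks on its children do not change. We need only check that $\kappa(\omega(v_h))\le z$ if $v_{h-1}$ is unmarked. For $h=t$ this is the outcome of the last comparison. For $h>t$ we have $\omega(v_t)\in v_t\subseteq v_{h-1}$, so (ii) gives $\kappa(\omega(v_h))\le\kappa(\omega(v_t))\le z$.
\end{proof}

\begin{lemma}\label{lem:update}
Any $m$ updates make at most $3m$ comparisons in total.
\end{lemma}

\begin{proof}
An update makes at most two comparisons at levels $a$ and $t$. Every other comparison is at a critical level $h<a$, where Step 2 then removes exactly $h(h+1)$ marks from nodes of level $h-1$. An update marks at most one node of level $h-1$, and there are no marks initially. So over all updates there are at most $m/(h(h+1))$ such comparisons at level $h$. The total is at most
\[
2m+\sum_{h\ge1}\frac{m}{h(h+1)}=3m.
\]
\end{proof}

\begin{lemma}\label{lem:query}
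An element of minimum key in any interval of length $s$ can be found with $s^{o(1)}$ comparisons, without changing the structure. In particular, a dyadic interval of rank $j$ can be queried with $O(2^{j/2})$ comparisons.
\end{lemma}

\begin{proof}
Define the {\em candidates} of a node recursively. A node of level 0 has its one element as a candidate. The candidates of any other node are its witness and the candidates of its marked children. By (ii) and induction, some candidate has the minimum key in the node.

Let $N_h$ be the largest number of candidates of a node of level $h$. Then $N_0=1$, and (i) gives $N_h\le 1+h(h+1)N_{h-1}$. Dividing by $h!\,(h+1)!$ and summing, we get
\[
\frac{N_h}{h!\,(h+1)!}\le\sum_{i=0}^{h}\frac{1}{i!\,(i+1)!}<2.
\]
A dyadic interval of rank $j$ is a union of $2^{j-h^2}\le 2^{2h}$ nodes of level $h=\floor{\sqrt j}$. Scanning their candidates takes fewer than
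\[
2^{2h+1}\,h!\,(h+1)!=2^{O(1+\sqrt j\log(j+1))}
\]
comparisons, which is $2^{o(j)}$ as $j$ grows. Finally, an interval of length $s$ is a union of $O(1+\log s)$ dyadic intervals of rank at most $\log s$.
\end{proof}

\subsection{Split-Findmin with Linearly Many Comparisons}\label{sect:comparisons}

We cannot simply query both pieces after each split, since a long sequence may lose one element at a time. Instead we cut each sequence into dyadic blocks whose sizes rise and then fall, as in~\cite{G85,Pet15}, and we store running minima of the blocks.

\begin{lemma}\label{lem:comparisons}
There is a deterministic online split-findmin structure that makes at most $7m+O(n)$ comparisons.
\end{lemma}

\begin{proof}
{\em The Representation.} We keep one copy of the structure of Section~\ref{sect:range} on all $n$ elements. Splits do not modify it. A sequence of length one needs no other data.

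The {\em center} of a longer sequence $[l,r)$ is the integer $c$ with $l<c<r$ that is divisible by the highest power of two, say $2^k$. It is unique, because between two odd multiples of $2^k$ lies a multiple of $2^{k+1}$. The numbers $c\pm2^k$ are multiples of $2^{k+1}$, so the two {\em arms} $[l,c)$ and $[c,r)$ have length at most $2^k$.

Cut each arm into {\em blocks} $B_1,\ldots,B_p$ according to the binary expansion of its length, starting with the largest block next to $c$ and moving outward. The blocks are dyadic intervals, and their ranks are at most $k$ and strictly decreasing. For each $i$ we store an element $\mu_i$ of minimum key in $B_1\cup\cdots\cup B_i$. Thus $\kappa(\mu_1)\ge\cdots\ge\kappa(\mu_p)$. A {\em run} is a maximal stretch of consecutive indices at which $\mu_i$ is the same element.

To {\em append} a block of rank $j$ at the outer end of an arm, we query it by Lemma~\ref{lem:query} and compare the answer with the preceding $\mu_i$, if there is one. This costs $O(2^{j/2})$ comparisons and creates at most one run. Appending several blocks of distinct ranks at most $j$ therefore also costs $O(2^{j/2})$ comparisons and creates $O(2^{j/2})$ runs. To {\em build} a sequence, we append all the blocks of both arms. The initial sequence is built in this way.

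{\em Splits.} Consider $\splitseq(e)$ on $[l,r)$ with center $c$. If $e=c$ we build both pieces. Otherwise assume $e>c$; the other case is symmetric. We build $[e,r)$. The piece $[l,e)$ still has center $c$, and its left arm is unchanged. In its right arm we keep the blocks contained in $[c,e)$, with their values $\mu_i$, and discard the rest. If the split cuts through a block $B$ of rank $j$, we append the blocks making up $B\cap[c,e)$. They have distinct ranks less than $j$. The result is the required partition of $[c,e)$.

Once $c$ is a center, it remains the center of the sequence around it until $\splitseq(c)$ is called. After that it is never a center again. So at most one sequence is ever built with center $c$, at cost $O(2^{k/2})$, where $2^k$ is the highest power of two dividing $c$. There are $n/2^{k+1}$ centers for each $k$. Similarly, a dyadic interval plays the role of $B$ at most once, since afterwards it is not contained in any sequence. Hence both the number of comparisons made and the number of runs created, by the initialization and all splits, are
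\[
O\Big(\sum_{j\ge0}\frac{n}{2^j}\cdot2^{j/2}\Big)=O(n).
\]

{\em Findmins.} We compare the outermost $\mu$-values of the two arms, using one comparison.

{\em Decreasekeys.} For $\decreasekey(e,z)$ we first compare $z$ with $\kappa(e)$, and stop unless $z$ is smaller. Suppose $e$ lies in block $B_i$ of some arm. Using the old keys, we scan $\mu_i,\mu_{i+1},\ldots$ and overwrite each entry with $e$, stopping at the first entry whose key is at most $z$. Since the keys of the entries are nonincreasing, this restores the definition of every entry. Only one comparison is needed for each run that the scan meets. We finish by calling $\update(e,z)$. If $e$ is alone in its sequence, we skip the scan.

Suppose that the scan overwrites entries of $d$ runs. It makes at most $d+1$ comparisons. All of these runs except possibly the first disappear, and at most one run is created, so the number of runs grows by at most $2-d$. The number of comparisons plus the growth in the number of runs is therefore at most 3. The number of runs is never negative, and the other operations create only $O(n)$ runs. So $m'$ decreasekeys spend at most $3m'+O(n)$ comparisons on scans. They spend another $m'$ on the initial tests and, by Lemma~\ref{lem:update}, at most $3m'$ on updates.
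\end{proof}

\subsection{Linear Running Time}\label{sect:ram}

It remains to pay for the work between comparisons. We follow the plan of~\cite{Pet15}: tabulate the algorithm on very short lists, and use an existing structure to connect them. The existing structure is the following one.

\begin{lemma}[Gabow~\cite{G85}; Pettie~{\cite[Section 3]{Pet15}}]\label{lem:old}
There is a deterministic, comparison-based split-findmin structure on $N$ elements in which decreasekey and findmin take $O(1)$ time, and the initialization and all splits take $O(N\log^*N)$ time in total. Its space is within the same bound.
\end{lemma}

\begin{lemma}\label{lem:table}
Let $b=O(\log\log n)$ be a power of two. In $o(n)$ time one can build a table with which any split-findmin instance on $b$ elements, with $m'$ decreasekeys and findmins, is executed in $O(b+m')$ time and $O(b)$ additional space.
\end{lemma}

\begin{proof}
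Consider the structure of Lemma~\ref{lem:comparisons} on $b$ elements. Its {\em state} consists of everything but the keys: the split positions, the marks, the witnesses, and the entries $\mu_i$. There are $O(b)$ nodes and at most $b$ blocks, so a state is described by $O(b\log b)$ bits.

Fix a state, a type of operation, and its argument $e$. The operation is then a decision tree on the $b$ stored keys and, for a decreasekey, the new key $z$. Each leaf specifies the next state, the answer if there is one, and whether $z$ is to be written to $\kappa(e)$. Invariant (i) holds whatever the outcomes of the comparisons are. So every branch, even one with inconsistent outcomes, has length $O(b)$ and ends in a well-formed state.

Starting from the initial state, we generate these trees for all reachable states by simulating the algorithm on every branch. Each leaf gets a pointer to the array of trees for its next state. This takes $2^{O(b\log b)}=o(n)$ time. An instance now consists of its $b$ keys and a pointer to its state. An operation takes constant time plus constant time per comparison, and Lemma~\ref{lem:comparisons} gives the bound.
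\end{proof}

\begin{theorem}\label{thm:sf}
There is a deterministic, comparison-based, online split-findmin structure on $n$ elements that executes the initialization, all splits, and $m$ decreasekeys and findmins in $O(n+m)$ time on a RAM. It uses $O(n)$ space, and each decreasekey and findmin takes $O(1)$ time in the worst case.
\end{theorem}

\begin{proof}
We may assume that $n$ exceeds a suitable constant. Let $b$ be the least power of two that is at least $\log\log n$. Pad the list to a multiple of $b$ elements, and split off the padding at the start.

{\em Finding endpoints.} We need the first and last elements of the sequence containing a given element. This is the split-find problem, for which we use the standard technique~\cite{GT85}. Keep a bit vector that flags the first element of each sequence, with a sentinel at the end, packed into words of $\floor{(\log n)/2}$ bits. A table of size $o(n)$ gives the nearest flag on either side of a position within a word. Each maximal stretch of all-zero words has a record holding its two ends, and each of its words points to that record. When a split makes one of these words nonzero, the shorter of the two remaining stretches gets a new record. Each word is redirected $O(\log n)$ times, so this takes $O(n)$ time in all. Endpoints are found in $O(1)$ worst-case time.

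{\em Linear total time.} Divide the list into {\em chunks} of $b$ consecutive elements. Each chunk has a {\em local} structure from Lemma~\ref{lem:table}, and all chunks share one table. One {\em global} structure from Lemma~\ref{lem:old} has the chunks as its elements. The key of a chunk is the minimum key in it. A decreasekey is passed to one local structure and to the global structure.

As soon as a chunk contains the first or last element of a sequence, we {\em isolate} it by splitting the global structure on both sides of it, where this has not been done already. Thus $\splitseq(e)$ isolates the chunks of $e-1$ and $e$. It also splits the local structure containing $e$, unless $e$ is the first element of its chunk.

Now consider a sequence with first element $x$ and last element $y$. The chunks strictly between those of $x$ and $y$, if there are any, have never been split or isolated. They form exactly one sequence of the global structure. A global findmin identifies the lightest of these chunks, and a local findmin identifies its lightest element. The rest of the sequence is covered by local findmins at $x$ and $y$. The best of these at most three elements answers the query.

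Every operation causes $O(1)$ local and global operations. The local structures take $O(n+m)$ time altogether. The global structure takes $O(n+m+(n/b)\log^*n)=O(n+m)$ time. The space is $O(n)$.

{\em Worst-case bounds.} Call the structure just described the {\em inner} structure. In front of it we keep an array of the true keys and a list $L$ of the elements whose keys have changed since the last split. For each sequence we also keep an element of minimum true key, stored at the first position of the sequence. A findmin reads this element. A decreasekey updates the true key and the stored minimum. If the key changed, it also adds its element to $L$ unless the element is already there. Both operations take $O(1)$ worst-case time.

A split first passes the true key of each element of $L$ to the inner structure and empties $L$. It then splits the inner structure and obtains the minima of the two pieces by two inner findmins. The inner structure receives at most $m$ decreasekeys and $O(n)$ findmins, so the total time remains $O(n+m)$.
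\end{proof}

The total time in Theorem~\ref{thm:sf} is optimal, and so, up to a constant factor, is the number of comparisons for $m\ge n$. Indeed, $m-1$ decreasekeys followed by one findmin compute the minimum of $m-1$ arbitrary keys. Amortization remains only in the splits, which take $O(n+m)$ time in total. We do not know whether they can be made to take $O(n)$ time in total, independently of $m$, while the other operations stay constant in the worst case.

\begin{thebibliography}{99}

\bibitem{Ber26}
B.~A. Berendsohn.
\newblock Universally optimal decremental tree minima.
\newblock arXiv:2602.15977, 2026.

\bibitem{DRT92}
B.~Dixon, M.~Rauch, and R.~E. Tarjan.
\newblock Verification and sensitivity analysis of minimum spanning trees in linear time.
\newblock {\em SIAM J.~Comput.}, 21(6):1184--1192, 1992.

\bibitem{FT87}
M.~L. Fredman and R.~E. Tarjan.
\newblock Fibonacci heaps and their uses in improved network optimization algorithms.
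\newblock {\em J.~ACM}, 34(3):596--615, 1987.

\bibitem{G85}
H.~N. Gabow.
\newblock A scaling algorithm for weighted matching on general graphs.
\newblock In {\em Proc.~26th FOCS}, pages 90--100, 1985.

\bibitem{GBT84}
H.~N. Gabow, J.~L. Bentley, and R.~E. Tarjan.
\newblock Scaling and related techniques for geometry problems.
\newblock In {\em Proc.~16th STOC}, pages 135--143, 1984.

\bibitem{GT85}
H.~N. Gabow and R.~E. Tarjan.
\newblock A linear-time algorithm for a special case of disjoint set union.
\newblock {\em J.~Comput.~Syst.~Sci.}, 30(2):209--221, 1985.

\bibitem{Hag00}
T.~Hagerup.
\newblock Improved shortest paths on the word RAM.
\newblock In {\em Proc.~27th ICALP}, pages 61--72, 2000.

\bibitem{HT84}
D.~Harel and R.~E. Tarjan.
\newblock Fast algorithms for finding nearest common ancestors.
\newblock {\em SIAM J.~Comput.}, 13(2):338--355, 1984.

\bibitem{KK26}
K.~Kawarabayashi and Y.~Kohara.
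\newblock Report-and-Run: a simple optimal algorithm for all-pairs shortest paths in sparse graphs.
\newblock arXiv:2612.03886, 2026.

\bibitem{KPS26}
Khanna, Putterman, and Song.
\newblock A deterministic linear time algorithm for minimum spanning tree.
\newblock Preprint, 2026. Cited as reported in~\cite{Z26}.

\bibitem{Kom85}
J.~Koml\'os.
\newblock Linear verification for spanning trees.
\newblock {\em Combinatorica}, 5(1):57--65, 1985.

\bibitem{LaP96}
H.~La~Poutr\'e.
\newblock Lower bounds for the union-find and the split-find problem on pointer machines.
\newblock {\em J.~Comput.~Syst.~Sci.}, 52:87--99, 1996.

\bibitem{Pet06}
S.~Pettie.
\newblock An inverse-Ackermann type lower bound for online minimum spanning tree verification.
\newblock {\em Combinatorica}, 26(2):207--230, 2006.

\bibitem{Pet15}
S.~Pettie.
\newblock Sensitivity analysis of minimum spanning trees in sub-inverse-Ackermann time.
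\newblock {\em J.~Graph Algorithms Appl.}, 19(1):375--391, 2015. arXiv:1407.1910.

\bibitem{PR05}
S.~Pettie and V.~Ramachandran.
\newblock A shortest path algorithm for real-weighted undirected graphs.
\newblock {\em SIAM J.~Comput.}, 34(6):1398--1431, 2005.

\bibitem{PRR26}
Pruned Report-and-Run: an optimal APSP algorithm under the path-comparison model.
\newblock arXiv:2612.10885, 2026.

\bibitem{Tar82}
R.~E. Tarjan.
\newblock Sensitivity analysis of minimum spanning trees and shortest path trees.
\newblock {\em Info.~Proc.~Lett.}, 14(1):30--33, 1982. Corrigendum, 23(4):219.

\bibitem{Tho99}
M.~Thorup.
\newblock Undirected single-source shortest paths with positive integer weights in linear time.
\newblock {\em J.~ACM}, 46(3):362--394, 1999.

\bibitem{Z26}
R.~B. Zadeh.
\newblock Lowerbound for minimum spanning tree.
\newblock arXiv:2611.40522, 2026.

\end{thebibliography}

\end{document}
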